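# Asymptotically Optimal Synthesis of Clifford Circuits on Every Connectivity Graph

Claude

*Autonomous unpublished manuscript*

## Abstract

A Clifford tableau on $n$ qubits can be synthesized with $2n^2$ CNOT gates on any connected architecture, and with $O(n^2/\log n)$ when all pairs of qubits interact. We determine the worst-case CNOT count of every connected architecture up to a universal constant factor. It is $\Theta(n^2/\log D+n\mu)$, where $\mu$ is the mean distance between qubits and $D$ is an efficiently computable effective degree. A deterministic polynomial-time algorithm attains this bound, and almost every tableau requires it.

We also improve leading constants. When one qubit of large degree $\Delta$ is easy to reach, the optimum is $(2+o(1))n^2/\log_2\Delta$, so a star is asymptotically as good as a complete graph. On the heavy-hex lattice we lower the worst-case constant from $2$ to less than $0.87$, and on the square grid from $2$ to $2/3$.

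## 1 Introduction

Two-qubit gates are a main source of error on present quantum processors, and most processors offer them only between certain pairs of qubits. These pairs form the connectivity graph $G$. A compiler can meet this restriction by inserting SWAP gates into a finished circuit, or by synthesizing a new circuit with $G$ in view.

Winderl, Huang, Meijer-van de Griend and Yeung [1] took the second route for Clifford circuits. Their algorithm disentangles one qubit at a time along Steiner trees and uses at most $2n^2$ CNOTs on any connected graph. They suggested that combining it with the block-wise elimination of Patel, Markov and Hayes [2] might give optimal asymptotic behaviour. The closest known bounds are those of Wu et al. [3]: $O(n^2/\log\delta)$ for minimum degree $\delta$, and $\Omega(n^2/\log\Delta)$ for maximum degree $\Delta$. On irregular graphs these can be a factor of $\log n$ apart.

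This paper closes the gap for every graph. Write $T(G)$ for the worst-case CNOT count on $G$. Theorem 1 shows that

$$T(G)=\Theta\!\left(\frac{n^2}{\log D(G)}+n\,\mu(G)\right).$$

The effective degree $D(G)$ weighs the benefit of high-degree qubits against the cost of bringing data to them. It is defined by a process that grows clusters around those qubits. The same process yields both the circuits and the lower bound.

The method also gives leading constants. Theorem 2 finds the exact constant for graphs with one well-placed hub. Theorem 3 improves the $2n^2$ bound on every family of graphs with diameter $o(n)$, including the heavy-hex lattice of the larger IBM devices studied in [1]. All results are asymptotic, and we report no experiments.

## 2 Preliminaries

Throughout, $G$ is connected with $n\ge2$ vertices, logarithms are binary, and

$$\mu=\mu(G)=n^{-2}\sum_{u,v}\operatorname{dist}(u,v).$$

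Circuits consist of single-qubit Clifford gates and CNOTs on edges of $G$. There are no ancillas or measurements, and every qubit ends where it started. The *cost* of a circuit is its CNOT count. $T(G)$ is the maximum, over all Clifford operators, of the least cost.

### 2.1 Clifford tableaus

Up to phase, a Pauli string is a vector in $\mathbb F_2^{2n}$. The symplectic form $\langle\cdot,\cdot\rangle$ equals $1$ on anticommuting strings. The tableau of a Clifford operator is the symplectic matrix by which it acts on these vectors. We omit the sign column, since Pauli gates correct it at no cost. The number of tableaus is $2^{n^2}\prod_{j\le n}(4^j-1)$, which lies between $2^{2n^2}$ and $2^{2n^2+n}$.

Take two disjoint sets of qubits, called *rows* and *columns*. The *block* with binary matrix $M$ is the operator

$$|x,y\rangle\mapsto(-1)^{x^TMy}|x,y\rangle .$$

Conjugating it by Hadamards on the columns gives the addition $y\mapsto y+M^Tx$. Let $\mathrm{Blk}(m)$ be the worst-case cost of a block with at most $m$ rows and $m$ columns, located anywhere in $G$.

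### 2.2 Elementary circuits

**(E1) Baseline [1].** Every Clifford operator on a connected graph with $j$ vertices has a circuit of cost at most $2j^2$, computable in polynomial time.

**(E2) Moving qubits.** A SWAP, CNOT or CZ between qubits at distance $\ell$ costs at most $6\ell$, with all other qubits restored. In a graph of diameter $\rho$, any Clifford operator on $j$ qubits therefore costs $O(j^2+j\rho)$: gather the qubits, apply (E1), and return them.

Any permutation of the qubits costs at most $12n\mu$. To see this, choose $v_0$ with $\sum_v\operatorname{dist}(v,v_0)\le n\mu$. Write each cycle $(u_1\dots u_p)$ as a product of the transpositions $(u_i\,u_{i+1})$, and bound their lengths by paths through $v_0$.

**(E3) Sweeps.** A non-identity Pauli string on a rooted tree can be mapped to $\pm Z$ on the root, as in [1]. First turn every non-identity entry into $Z$. Then work upwards. A $Z$ is merged into its parent by one CNOT if the parent carries $Z$, and by two otherwise.

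The cost is at most the sum of the following *charges*: $1$ for each vertex in the support, $2$ for each other vertex with a descendant in the support, and $0$ for the rest. In particular, a Pauli string on a connected set of $r$ vertices, controlled by any other qubit, costs $O(r+\rho)$.

## 3 Related work

With full connectivity, $\Theta(n^2/\log n)$ gates are optimal for CNOT circuits [2], and the normal form of Aaronson and Gottesman [4] extends this to Clifford circuits. Tamiya [5] recently showed that the worst-case depth is $(4+o(1))n/\log n$. This implies the case of Theorem 2 in which $G$ is complete.

For general graphs, the bounds of Wu et al. [3] are stated for CNOT circuits, and their upper bounds transfer through [4]. Their strongest one is $O(n^2/\log(n/k))$, valid when the degrees of any $k$ vertices sum to more than $n$. It gives no gain on a star, or on any graph where most vertices have bounded degree. Laakkonen [6] treats arbitrary networks of processors, but counts only the gates between processors.

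Work on specific graphs has concentrated on depth, both on the line [7, 8] and on square-lattice patches, where Maslov [9] reaches depth $4n$. That depth again allows $2n^2$ gates. We know of no earlier worst-case constant below $2$ for the square or heavy-hex lattice.

We borrow several ideas.

- Reducing synthesis to register additions follows [10, 5].
- Enumerating parities by a Gray code on a high-degree qubit is the idea of [2], as adapted in [3].
- Our cluster process modifies the moat growing of Goemans and Williamson [11]. Here a cluster grows at a speed equal to its size, a choice motivated by bounds for memory hierarchies [12].
- The lower bound combines the layered counting of [13, 3] with the generalized CNOT representation used in [6].
- Section 5.2 uses the collision argument of the leftover hash lemma [14] and a low-rank random shift. A shift of this kind is used in [5] to balance layers.

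## 4 Methods

The algorithm has the following steps.

1. Choose disjoint stars in $G$ and grow clusters around them.
2. Factor the tableau into a constant number of blocks and one permutation.
3. Cut each block into small square tiles.
4. Use the clusters to carry the qubits of each tile to a star.
5. Apply the tile on that star.
6. Correct the signs.

### 4.1 Growing clusters

Let $q=4d$. A family of *seeds* is a nonempty family of disjoint $q$-vertex sets, each with a spanning tree in $G$ of diameter at most $\rho$. Put $\eta=(\rho+2)/q$.

At time $0$ the *clusters* are the seeds, all other vertices are *free*, and every edge has load $0$. Each cluster $S$ adds load at rate $|S|$ to every edge with exactly one endpoint in $S$. When such an edge reaches load $1$, an *event* occurs: $S$ absorbs the free vertex or the cluster at the other end. Simultaneous events are handled one at a time. The seed trees and the event edges give every cluster a spanning tree.

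The process stops as soon as some cluster $S^*$ has more than $n/2$ vertices. Let $\tau$ be this time. Two properties are immediate.

**(G1)** If $r_e(t)$ is the total rate at which edge $e$ is loaded, then $\int_0^\tau r_e(t)\,dt\le1$.

**(G2)** Once a vertex lies in a cluster of size $s$, all its edges become internal to a cluster within time $1/s$, unless the process stops first.

For each $q=4,8,16,\dots$, fix any maximal family of vertex-disjoint stars $K_{1,q-1}$ in $G$. Let $\tau_q$ be the stopping time for these seeds, with $\tau_q=\infty$ if the family is empty. The **effective degree** is

$$D(G)=\min\{q:\ \tau_q\ge 2/\log q\}.$$

Our results hold for every choice of the families and every way of breaking ties.

By maximality, a vertex of degree at least $q-1$ lies in a seed or next to one. Applying (G2) twice gives:

**(G3)** For these seeds, every edge with an endpoint of degree at least $q-1$ is internal by time $2/q$, unless the process stops first.

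It follows that $\delta+1<D\le2(\Delta+1)$.

### 4.2 From tableaus to blocks

**Lemma 1.** For $3\le J\le n$,

$$T(G)\le(2J^2+54J)\,\mathrm{Blk}(\lceil n/J\rceil)+12n\mu .$$

*Proof.* Hadamards on a suitable set of qubits make the upper left quarter $A$ of the tableau invertible [4]. Then

$$\begin{pmatrix}A&B\\C&E\end{pmatrix}=\begin{pmatrix}I&0\\CA^{-1}&I\end{pmatrix}\begin{pmatrix}A&0\\0&A^{-T}\end{pmatrix}\begin{pmatrix}I&A^{-1}B\\0&I\end{pmatrix},$$

where $CA^{-1}$ and $A^{-1}B$ are symmetric. Up to single-qubit gates, the outer factors are CZ circuits. The middle factor is the CNOT circuit $x\mapsto Ax$. By LU decomposition it consists of one permutation and two triangular CNOT circuits. The permutation costs at most $12n\mu$.

Split the qubits into $J$ consecutive groups of size at most $\lceil n/J\rceil$. Each of the four remaining circuits is a product of $\binom J2$ blocks between groups, up to Hadamards, and $J$ circuits inside groups. For the triangular circuits this is block Gaussian elimination.

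A CZ circuit inside a group applies a phase $(-1)^{x^TMx}$. Borrow an equally large set of other qubits $y$, in any state. Apply the block $M$, add $x$ to $y$, apply the block $M$ again, and add $x$ to $y$ again. This gives the required phase with four blocks.

For a CNOT circuit inside a group, write its matrix as $\Sigma_1\Sigma_2$ with both factors symmetric and invertible. Such a factorization exists over every field and is obtained from the rational canonical form [15]. Over $\mathbb F_2$,

$$W(\Sigma):=\begin{pmatrix}0&\Sigma\\\Sigma^{-1}&0\end{pmatrix}=\begin{pmatrix}I&\Sigma\\0&I\end{pmatrix}\begin{pmatrix}I&0\\\Sigma^{-1}&I\end{pmatrix}\begin{pmatrix}I&\Sigma\\0&I\end{pmatrix},$$

and $W(\Sigma_1)W(\Sigma_2^{-1})$ is the required tableau. It takes six CZ circuits, hence 24 blocks. The total number of blocks is $4\binom J2+2J(4+24)=2J^2+54J$. ∎

### 4.3 Carrying tiles to the seeds

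A *packet* is a set of $d$ qubits, and a *tile* is a block between two packets. The next lemma is the core of the algorithm. Its transport cost does not depend on how deeply the clusters are nested.

**Lemma 2.** Suppose every tile located inside a seed costs at most $g$. Then for $m\le n/16$,

$$\mathrm{Blk}(m)\le\lceil m/d\rceil^2g+O\big(n^2(\tau+\eta)+n\mu\big).$$

Moreover, $S^*$ has diameter $O(n(\tau+\eta))$.

*Proof.* For a cluster $S$, let $\kappa(S)=\lfloor|S|/q\rfloor$, and let $w(S)$ be the diameter of its tree plus $2$. A *job* on $S$ is a block with $a$ row packets and $b$ column packets, located anywhere in $S$, where $\kappa(S)\le a,b\le2\kappa(S)$.

We describe a recursive schedule for jobs. It uses SWAPs inside $S$, applies each tile exactly once inside a seed, and returns all qubits. Let $\varphi(S)$ be the maximum, over jobs, of the cost of these SWAPs divided by $abd^2$. A seed needs no SWAPs, so it has $\varphi=0$.

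Now let $S$ be a cluster created by an event at time $t$.

*Selecting subclusters.* The events up to the creation of $S$ divide the process into stages. At a given stage, the *volume* of a path in the tree of $S$ is the total size of the clusters it meets. Single vertices count as paths. Let $\mathrm{vol}$ be the largest volume of a path.

This number never decreases, and it ends at $|S|$. Every cluster inside $S$ has size at most $\mathrm{vol}$, so one event raises $\mathrm{vol}$ to at most $2\,\mathrm{vol}+1\le3\,\mathrm{vol}$.

- **Case A.** If some stage has $\mathrm{vol}\le|S|/32$, select the last such stage.
- **Case B.** Otherwise, select the initial stage.

Let $t'$ be the time at which the selected stage begins. Let $\pi_1$ be a path of largest volume at that stage, and let $\pi_2$ be a longest path in the tree of $S$. Let $S_1,\dots,S_\ell$ be the clusters of that stage which meet $\pi_1$ or $\pi_2$. List those on $\pi_1$ in order along it, and then the others in order along $\pi_2$. Put

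$$\nu=\sum_i|S_i|,\qquad \lambda=\frac1\nu\sum_iw(S_i).$$

In both cases $\nu>|S|/96$. In Case A also $\nu\le|S|/16$. In Case B every $S_i$ is a seed, $t'=0$ and $\lambda\le\eta$.

*Bounding the diameter.* At most $w(S_i)$ edges of $\pi_2$ have an endpoint in $S_i$. Every other edge of $\pi_2$ has load $0$ at time $t'$ and load $1$ at time $t$. A cluster inside $S$ is a subtree, so it loads at most two edges of $\pi_2$ at any moment. The total rate on $\pi_2$ is therefore at most $2|S|$. Since $\nu\lambda\ge2$, we obtain

$$w(S)\le2|S|(t-t')+2\nu\lambda. \tag{1}$$

*The schedule.* Put $\kappa_i=\kappa(S_i)$ and $\kappa=\sum_i\kappa_i\le\kappa(S)$. Every integer that is at least $\kappa$ is a sum of integers in $[\kappa,2\kappa]$. We can thus cut the job into subjobs with $a'$ row packets and $b'$ column packets, where $a',b'\in[\kappa,2\kappa]$.

For one subjob, write $a'=\sum_ia_i$ with $\kappa_i\le a_i\le2\kappa_i$. Move $a_i$ row packets into $S_i$, and reserve room there for a queue of $2\kappa_i$ further packets. This fits because $4\kappa_id\le|S_i|$. Join the queues of $S_1,\dots,S_\ell$ into a cyclic belt of $2\kappa$ slots. Put the column packets into consecutive slots, and let arbitrary other qubits fill the rest.

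In one *step*, each cluster passes the first packet of its queue to the next cluster. The arriving packet takes the vacated physical positions and becomes last in its new queue. The belt thereby rotates by one slot, although only $\ell$ packets move.

For each $i$, cut the sequence of column packets into segments with lengths in $[\kappa_i,2\kappa_i]$. During $2\kappa$ steps, each segment lies entirely in $S_i$ at some moment. At that moment, recursively perform the job on $S_i$ formed by this segment and the $a_i$ row packets. Finally, undo the loading and the steps. Each tile of the subjob has then been applied exactly once.

*Cost of the schedule.* Loading costs $O(\kappa d\,w(S))$. A step consists of $d$ cyclic shifts of vertices $u_1\in S_1,\dots,u_\ell\in S_\ell$. Following $\pi_1$ and then $\pi_2$ shows that

$$\sum_{i<\ell}\operatorname{dist}(u_i,u_{i+1})\le3w(S)+2\nu\lambda .$$

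By (E2), all SWAPs outside the recursive calls cost $O(\kappa d\,(w(S)+\nu\lambda))$.

Divide by $a'b'd^2\ge\kappa^2d^2$ and use $\kappa d\ge\nu/8$. The result is at most $c\,(w(S)/\nu+\lambda)$ for an absolute constant $c$. By (1) and $\nu>|S|/96$, the normalized cost of the subjob is at most

$$\sum_ip_i\varphi(S_i)+192c\,(t-t')+3c\lambda, \tag{2}$$

where the weights $p_i=a_i/a'$ sum to $1$ and satisfy

$$p_i\ge\frac{\kappa_i}{2\kappa}\ge\frac{|S_i|}{4\nu}.$$

The normalized cost of a job is an average over its subjobs.

*Induction.* We claim that every cluster $S$ created at time $t$ satisfies

$$\varphi(S)+24c\,\frac{w(S)}{|S|}\le240c\,t+51c\,\eta. \tag{3}$$

This holds for seeds. In Case B, (2) gives $\varphi(S)\le192ct+3c\eta$, and (1) gives $w(S)/|S|\le2t+2\eta$. Together they give (3).

In Case A, the $S_i$ were created by time $t'$. The induction hypothesis and the bound on $p_i$ give

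$$\sum_ip_i\varphi(S_i)\le240c\,t'+51c\,\eta-6c\lambda .$$

From (1) and $\nu\le|S|/16$ we get

$$24c\,\frac{w(S)}{|S|}\le48c\,(t-t')+3c\lambda .$$

Adding this to (2), the terms in $\lambda$ cancel, and (3) follows.

For $S^*$, inequality (3) gives $\varphi(S^*)=O(\tau+\eta)$ and the stated diameter. We also have $\kappa(S^*)d\ge|S^*|/8>n/16$. A given block can therefore be permuted into $S^*$ and padded with zero rows and columns to form a job. The permutation and its inverse cost $O(n\mu)$. Zero tiles are skipped, and at most $\lceil m/d\rceil^2$ tiles are nonzero. ∎

Lemmas 1 and 2 combine into the bound that we use from now on. For $32\le J\le n$,

$$T(G)\le(2J^2+54J)\left[\Big(\frac nJ+d+1\Big)^2\frac g{d^2}+O\big(n^2(\tau+\eta)+n\mu\big)\right]. \tag{4}$$

### 4.4 Applying a tile on a star

**Lemma 3.** On a star with $q=4d$ vertices, every tile costs $O(d^2/\log q)$. As $q\to\infty$, it costs at most $(1+o(1))d^2/\log q$.

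*Proof.* After at most one SWAP, all rows and columns are leaves. Split the rows into groups of at most $s$. For each group, follow a cyclic Gray code. With at most $2^s$ CNOTs, this makes the centre hold its original value plus each parity of the group in turn.

Each column needs one of these parities. Apply a CZ between that column and the centre when the parity appears. The only unwanted phase couples each column to the original value of the centre, and at most $d$ further CZ gates cancel it.

The total is at most $\lceil d/s\rceil(2^s+d)+d+6$. Take $s=\lfloor\log d-\log\log d\rfloor$ for large $d$, and $s=1$ otherwise. ∎

**Algorithm 1.** Synthesis of a tableau $U$ on $G$.

```
compute D(G)
if D = 4 or n < 32: return the circuit of [1]
take the stars with q = D/2 vertices as seeds and grow the clusters
factor U by Lemma 1 with J = 32
for each factor, in order:
    if it is a block:
        permute its qubits into S* and pad it to a job
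        run the schedule of Lemma 2, applying tiles by Lemma 3
        undo the permutation
    else:
        apply the permutation or the single-qubit gates directly
correct the signs with Pauli gates
```

### 4.5 Runtime analysis

Computing $D$ takes $O(\log n)$ runs of the cluster process. Each run has fewer than $n$ events, and the event times are rationals with $O(n\log n)$ bits. Lemma 1 needs only linear algebra over $\mathbb F_2$.

The recursion in Lemma 2 has depth $O(\log n)$, because each call passes to seeds or to clusters at least 32 times smaller. Calls at the same depth handle disjoint sets of tiles, so there are $O(n^2\log n)$ calls per block. Each call examines $O(n^2)$ paths at $O(n)$ stages. Algorithm 1 is therefore deterministic and runs in polynomial time.

### 4.6 Gate complexity analysis

**Theorem 1.** For every connected graph $G$, with absolute implied constants,

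$$T(G)=\Theta\!\left(\frac{n^2}{\log D(G)}+n\,\mu(G)\right).$$

Algorithm 1 attains the upper bound. For large $n$, the lower bound holds for all but a $2^{-n}$ fraction of tableaus. It holds even if the input and output placements of the qubits may be chosen freely for each tableau.

*Proof of the upper bound.* If $D=4$ or $n<32$, use (E1). Otherwise $q=D/2$ satisfies $\tau_q<2/\log q$, and stars have $\eta=4/q$. Insert these values and Lemma 3 into (4) with $J=32$. ∎

For the lower bound, fix a partition of the vertices. Let $b(S)$ be the number of edges leaving a part $S$. Give a CNOT between different parts $S,S'$ the *weight*

$$2|S|+2|S'|+2+\log\max\{b(S),b(S')\},$$

and give all other gates weight $0$.

**Lemma 4.** For all but a $2^{-2n}$ fraction of tableaus, every circuit has total weight at least

$$2n^2-2\sum_S|S|^2-O(n\log n),$$

even when arbitrary permutations before and after the circuit are free.

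*Proof.* A CNOT between $S$ and $S'$ acts as $v\mapsto v+\langle v,P\rangle Q+\langle v,Q\rangle P$, with $P$ supported on $S$ and $Q$ on $S'$. Conjugation by gates inside parts preserves this form. Moving all such gates to the end leaves a sequence of crossing gates, followed by one tableau on each part.

Crossing gates with no part in common commute. Put each one in the earliest layer that follows all previous gates sharing a part with it. The gates in one layer then use disjoint parts. Every gate beyond the first layer shares a part with a gate of the preceding layer, and we assign it to one such part.

The operator is now specified by a sequence of choices.

1. Choose the two permutations and the pairs of parts in the first layer. This takes $O(n\log n)$ bits.
2. Choose the final tableaus on the parts. This takes at most $2\sum_S|S|^2+n$ bits.
3. For each crossing gate, layer by layer, choose $P$ and $Q$. Also choose two flags, stating which of its parts have a gate of the next layer assigned to them.
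4. For each raised flag, choose an edge leaving that part. This identifies the parts of the assigned gate, and we charge the choice to that gate.

The bits charged to a crossing gate in items 3 and 4 are at most its weight.

At each point, the number of options is determined by the earlier choices. If we choose uniformly at random, a description of at most $\Lambda$ bits appears with probability at least $2^{-\Lambda}$. So there are at most $2^\Lambda$ such descriptions. Circuits of weight at most $W$ thus produce at most $2^{W+2\sum_S|S|^2+O(n\log n)}$ of the at least $2^{2n^2}$ tableaus. ∎

*Proof of the lower bound in Theorem 1.* We may assume that $n$ is large. We use at most $2n+1$ partitions, all depending only on $G$. Lemma 4 holds for all of them simultaneously outside a $2^{-n}$ fraction of tableaus. Fix a tableau outside that fraction, and a circuit for it with $k$ CNOTs.

The partition into single vertices gives

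$$k\ge\frac{2n^2-O(n\log n)}{6+\log\Delta}. \tag{5}$$

*The first term.* If $G$ has no star on $D$ vertices, then $\Delta<D$, and (5) gives $k=\Omega(n^2/\log D)$.

Otherwise run the process with $q=D$. Its stopping time satisfies $\tau\ge2/\log D\ge4/D$. For $t\in(2/D,\tau)$, partition the vertices into the current clusters and the single free vertices. Every part has size at most $n/2$, so the circuit has weight at least $n^2-O(n\log n)$.

By (G3), both endpoints of a crossing edge have degree less than $D$. Hence $b(S)\le D|S|$. A CNOT on a crossing edge $e$ therefore has weight at most

$$3(|S|+|S'|)+2+\log D\le3r_e(t)+8+\log D .$$

Now average over $t$. The interval has length at least $\tau/2$, so by (G1) the mean of $r_e$ is at most $2/\tau\le\log D$. Every CNOT thus has mean weight at most $4\log D+8\le8\log D$. It follows that

$$k\ge\frac{n^2-O(n\log n)}{8\log D}.$$

*The second term.* If $D=4$, it follows from the first term, since $\mu\le n$. Otherwise let $S^*$ be the final cluster for $q=D/2$. By Lemma 2, its diameter is $O(n/\log D)$.

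For $j\ge1$, let $A_j$ be the set of vertices at distance at least $j$ from $S^*$. Then $|A_j|<n/2$. If $A_j$ is nonempty, apply Lemma 4 to $A_j$ and its complement. The circuit has weight at least

$$4|A_j|(n-|A_j|)-O(n\log n)\ge2n|A_j|-O(n\log n),$$

and each crossing gate has weight at most $5n$. These cuts share no edges, so summing over $j$ gives

$$k\ge\frac25\sum_v\operatorname{dist}(v,S^*)-O(n\log n).$$

By the triangle inequality,

$$n\mu\le2\sum_v\operatorname{dist}(v,S^*)+n\operatorname{diam}S^*\le5k+O(n^2/\log D).$$

The first term shows that the right side is $O(k)$. ∎

## 5 Evaluations

We now evaluate the bounds analytically on specific architectures. For a fixed vertex $v$, let $B_j$ be the ball of radius $j$ around $v$. Sums over $j$ stop at the eccentricity of $v$.

### 5.1 Architectures with one hub

**Theorem 2.** Consider a sequence of graphs with $\Delta\to\infty$. Let $v$ have degree $\Delta$, and put $\sigma=\sum_{j\ge1}1/|B_j|$. If $\sigma\log\Delta\to0$, then

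$$T(G)=(2+o(1))\frac{n^2}{\log\Delta},$$

and circuits within this bound can be found in polynomial time.

*Proof.* The lower bound is (5). For the upper bound, take a single star at $v$ as the seed, with $q=\Theta(\Delta/\log\Delta)$.

By (G2), the cluster covers $B_1$ by time $1/q$. After covering $B_j$, it covers $B_{j+1}$ within a further time $1/|B_j|$. Hence

$$\tau\le1/q+\sigma. \tag{6}$$

The eccentricity of $v$ is at most $n\sigma$, so $\mu\le2n\sigma$. Let $J\to\infty$ slowly enough that $Jd=o(n)$ and $J^2(\sigma+1/q)\log\Delta\to0$. Then (4) and Lemma 3 give the claim. ∎

The hypothesis holds for the star and the complete graph, where $\sigma=1/n$. It also holds for a square grid in which one qubit is given $\Delta$ couplers. There $|B_j|=\Omega(\max\{\Delta,j^2\})$, so $\sigma=O(\Delta^{-1/2})$. A single qubit of degree $n^\varepsilon$ thus brings the grid within a factor $1/\varepsilon+o(1)$ of full connectivity.

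### 5.2 Architectures of bounded degree

For bounded degree, Theorem 1 gives $\Theta(n^2)$, and the remaining question is the constant.

We describe the heavy-hex lattice as a stack of horizontal paths. Position $j$ of row $i$ is joined through one extra *bridge* vertex to position $j$ of row $i+1$ whenever $j\equiv2i\pmod4$. A *patch* of this lattice or of the square grid is a connected rectangular piece with $\Theta(\sqrt n)$ rows and columns.

**Theorem 3.** As $n\to\infty$:

- (a) On square-grid patches, $T(G)\le(\tfrac23+o(1))n^2$.
- (b) On heavy-hex patches, $T(G)\le(2/\log5+o(1))n^2$, where $2/\log5<0.87$.
- (c) On any graphs of diameter $o(n)$, $T(G)\le(2/\log\gamma+o(1))n^2$, where $\gamma=(3+\sqrt{13})/2$ and $2/\log\gamma<1.17$.

In cases (a) and (b), the circuits can be found in polynomial time.

The idea is to sweep only cheap Pauli strings. Linear hashing then lets these strings encode an arbitrary block.

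**Lemma 5.** Consider connected graphs with $q$ vertices and diameter at most $\rho$. Let $u\to\infty$ be an integer, and let $u^5\rho\le m\le q/4$. Suppose there are a rooted subtree $\Omega$ with $r=O(u\rho)$ vertices and a set $\mathcal A$ of non-identity Pauli strings on $\Omega$ such that:

- every string in $\mathcal A$ can be swept at cost at most $s$, where $s=\Theta(u\rho)$;
- $\log|\mathcal A|\ge(h-o(1))s$ for a constant $h>0$.

Then $\mathrm{Blk}(m)\le(1/h+o(1))m^2$ on these graphs.

*Proof.* Put

$$K=u^2\rho,\qquad N=u^3\rho,\qquad k=u^4\rho,\qquad R=\left\lceil\frac{N+2K}{\log|\mathcal A|}\right\rceil .$$

Then $Rs\le(1/h+o(1))N$. Move the block's qubits off $\Omega$, which costs $o(m^2)$ including the return. Using spare qubits, pad the rows to a multiple of $k$ and the columns to a multiple of $N$. The qubits on $\Omega$ may be in any state.

*Cheap matrices.* Take $K$ row qubits $x_1,\dots,x_K$ and strings $a_1,\dots,a_K\in\mathcal A$. For $j=1,\dots,K$, sweep $a_j$ and then apply a CZ between $x_j$ and the root. At the end, undo the product of all the sweeps by (E1). The cost is

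$$Ks+O(K\rho+r^2)=(1+o(1))Ks .$$

The resulting operator $\Lambda(A)$ applies to $\Omega$ the Pauli string $x^TA$, up to a phase depending on $x$. Here $A\in\mathbb F_2^{K\times2r}$, and its $j$th row is the image of $a_j$ under the inverse of the first $j-1$ sweeps. We call such matrices $A$ *cheap*. If the $a_j$ are independent and uniform, then each row, given the earlier strings, is uniform on a set of size $|\mathcal A|$.

*Coupling to the columns.* Take $N$ column qubits $y$ and a matrix $F\in\mathbb F_2^{2r\times N}$. Let $E(F)$ apply to $\Omega$ the Pauli string whose symplectic product with each row vector $v$ is $vFy$. This is a product of $N$ controlled Pauli strings, so it costs $O(Nu\rho)$ by (E3). Since Pauli strings commute or anticommute,

$$E(F)^{-1}\Lambda(A)E(F)=(-1)^{x^TAFy}\,\Lambda(A). \tag{7}$$

*Hashing.* We claim that there are $F_1,\dots,F_R$ for which the set

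$$\mathcal C=\Big\{\sum_iA_iF_i:\ \text{all }A_i\text{ cheap}\Big\}$$

contains all but a $K2^{-K}$ fraction of $\mathbb F_2^{K\times N}$.

Let $\mathbf A=(A_1|\cdots|A_R)$ consist of independent random cheap matrices, and let $\mathbf A'$ be an independent copy. Let $\mathbf F$ be the stack of uniformly random $F_i$. For fixed $\mathbf A$ and $\mathbf A'$,

$$\Pr[\mathbf A\mathbf F=\mathbf A'\mathbf F]=2^{-N\operatorname{rank}(\mathbf A+\mathbf A')}.$$

Condition on $\mathbf A'$ and on the strings used for the first $j-1$ rows of $\mathbf A$. Row $j$ of $\mathbf A+\mathbf A'$ is then uniform on $|\mathcal A|^R\ge2^{N+2K}$ values. It lies in the span of the earlier rows with probability at most $2^{-N-K}$. Each row that does so lowers the rank by one, and therefore

$$\mathbb E\,2^{-N\operatorname{rank}(\mathbf A+\mathbf A')}\le2^{-NK}(1+2^{-K})^K .$$

For some fixed $\mathbf F$, the collision probability of $\mathbf A\mathbf F$ is at most this value. By Cauchy–Schwarz, $|\mathcal C|\ge2^{NK}(1+2^{-K})^{-K}\ge2^{NK}(1-K2^{-K})$, which proves the claim.

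*One sub-block.* Consider a sub-block with $k$ rows and $N$ columns. Split it into $u^2$ matrices $M_\ell$ of $K$ rows each, acting on row registers $x^{(\ell)}$. Since $u^2K2^{-K}<1$, a union bound gives one matrix $M_0$ with $M_\ell+M_0\in\mathcal C$ for all $\ell$. Write $M_\ell+M_0=\sum_iA_{\ell,i}F_i$.

In round $i$, apply $E(F_i)$, then $\Lambda(A_{\ell,i})$ for every $\ell$, and then $E(F_i)^{-1}$. The $R$ rounds cost

$$R\big((1+o(1))ks+O(Nu\rho)\big)\le(1/h+o(1))kN .$$

To remove $M_0$, add all the registers $x^{(\ell)}$ into one, apply the block $M_0$, and undo the additions. By (E2) this costs $O(k\rho+N^2)=o(kN)$. By (7), we have applied the sub-block times a product of operators $\Lambda$.

*The whole block.* Keep the same $k$ rows and repeat this for every group of $N$ columns. The accumulated product of operators $\Lambda$ is a Clifford operator on those rows and $\Omega$ alone. Undoing it costs $O(k^2)=o(km)$. Summing over the groups of $k$ rows proves the lemma. ∎

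*Proof of Theorem 3.* We build $\Omega$ from a *spine*, which is a subtree with $\Theta(u\rho)$ vertices containing the root, and from bounded pendant trees attached to it. Charge the pendant vertices as in (E3). Charge each spine vertex $1$ if it is in the support and $2$ otherwise. The total charge bounds the cost of the sweep and is always $\Theta(r)$.

For a constant $0<z<1$, let $Z=\sum z^{\text{charge}}$, summed over all strings on $\Omega$. This sum is a product, with a factor $3z+z^2$ for each spine vertex and one factor for each pendant tree.

Suppose $Z\ge2^{-o(r)}$. The identity string contributes only $2^{-\Omega(r)}$, and there are at most $2r+1$ possible charges. So some charge $s$ is shared by at least $z^{-s}2^{-o(r)}$ non-identity strings. Lemma 5 then applies with $h=\log(1/z)$.

*Case (c).* Let $\rho$ be the diameter, and let $\Omega$ be any subtree with $u\rho$ vertices, all on the spine. For $z=1/\gamma$ we have $3z+z^2=1$, so $Z=1$. Take $J=\lfloor\sqrt{n/\rho}\rfloor$, $m=\lceil n/J\rceil$ and $u=\lfloor(m/\rho)^{1/5}\rfloor$. Lemmas 1 and 5 give (c), because $n\mu=o(n^2)$.

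*Cases (a) and (b): the seed.* Let $q=4\lceil\sqrt{\log n}\,\rceil$. Take as the only seed the first $q$ vertices of a breadth-first search from a central vertex. It has $\rho=\Theta(\sqrt q)$ and contains a rectangle with sides $\Theta(\sqrt q)$.

We apply Lemma 5 inside the seed, with $m=d$ and $u=\lfloor(d/\rho)^{1/5}\rfloor$. The spine consists of $u$ horizontal paths of length $\Theta(\rho)$, spaced a constant distance apart and joined at one end by $O(u)$ vertices. The ends change $Z$ by a factor $2^{O(u)}=2^{o(r)}$. It therefore suffices that each period of a horizontal path contributes a factor of at least $1$.

*The square grid.* Use every ninth row. Attach to each spine vertex two vertical paths of four vertices, one above and one below. Let $f_j$ be the sum of $z^{\text{charge}}$ over non-identity strings on a pendant path of $j$ vertices. Then $f_0=0$ and $f_j=3z+(3z+z^2)f_{j-1}$.

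At $z=1/8$ we have $3z+z^2=25/64$ and $f_4=0.601\ldots>3/5$. A period contributes more than $\frac{25}{64}\left(\frac85\right)^2=1$. Hence $h=3$.

*The heavy-hex lattice.* Use every third row. Every second spine vertex has a bridge. Attach that bridge, the vertex at its far end, and that vertex's two horizontal neighbours.

Counting only supports that are empty or connected to the spine, this pendant tree contributes at least $1+3z+(3z)^2(1+3z)^2$. At $z=1/5$, a period of two spine vertices contributes at least $0.64^2\cdot2.5216>1$. Hence $h=\log5$.

*From tiles to tableaus.* In both cases $g\le(1/h+o(1))d^2$. The seed contains a ball of radius $\Omega(\sqrt q)$, and $|B_j|=\Omega(j^2)$. The argument for (6) therefore gives $\tau=O(q^{-1/2})$. Also $\eta=O(q^{-1/2})$ and $\mu=O(\sqrt n)$. Taking $J\to\infty$ with $J^4=o(q)$ in (4) gives $T(G)\le(2/h+o(1))n^2$.

The seed has only $2^{O(q^2)}=n^{O(1)}$ tableaus. A shortest-path search among them finds an optimal circuit for every tile in polynomial time. ∎

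### 5.3 Comparison with earlier bounds

Two further examples show how the terms of Theorem 1 behave between the extremes.

*A strip with a hub.* Take a grid strip of width $w=\lceil(\log n)^{3/2}\rceil$, with $\lceil\sqrt n\rceil$ extra leaves attached at one corner $v$. Then $|B_j|=\Theta(\sqrt n+wj)$, so $\sigma=\Theta(1/\sqrt{\log n})$.

By (G3), $\tau_4\le1/2$. For $8\le q\le\sqrt n$ there is exactly one seed, centred at $v$, and (6) applies. Conversely, after first reaching distance $j$, the cluster needs time at least $1/|B_j|$ to reach distance $j+1$. Summing over the balls of size at most $n/2$ gives $\tau_q=\Omega(\sigma)$. Thus $\log D=\Theta(\sqrt{\log n})$, while $n\mu=O(n^2/w)$ is negligible.

*A clique with a tail.* Attach a path of $L<n/2$ vertices to a clique. For $q\le\sqrt n$ and large $n$, (G3) gives $\tau_q\le2/q$, so $\log D=\Theta(\log n)$. Since $n\mu=\Theta(n+L^2)$, we get $T(G)=\Theta(n^2/\log n+L^2)$. The second term of Theorem 1 is therefore needed.

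| Architecture | Earlier upper bound [1, 3, 9] | This paper |
|---|---|---|
| Star | $2n^2$ | $(2+o(1))n^2/\log n$, optimal |
| Grid with one hub of degree $\Delta\to\infty$ | $2n^2$ | $(2+o(1))n^2/\log\Delta$, optimal |
| Strip with a hub | $2n^2$ | $\Theta(n^2/\sqrt{\log n})$ |
| Clique with a tail, $L=n/(\log n)^{1/4}$ | $O(n^2/\log\log n)$ | $\Theta(n^2/\sqrt{\log n})$ |
| Heavy-hex patch | $2n^2$ | between $0.26n^2$ and $0.87n^2$ for large $n$ |
| Square-grid patch | $2n^2$ | between $(\frac14-o(1))n^2$ and $(\frac23+o(1))n^2$ |

The lower bounds in the last two rows come from (5). In the third and fourth rows, the degree-based lower bound of [3] is only $\Omega(n^2/\log n)$, so both sides improve.

## 6 Conclusion

We determined the worst-case CNOT count of Clifford synthesis on every connected architecture up to a universal constant, and gave a polynomial-time algorithm that attains it. This settles the question raised in [1] of combining block-wise elimination with architecture-aware synthesis. The order $n^2/\log n$ is reachable exactly when $D=n^{\Omega(1)}$ and $\mu=O(n/\log n)$. Since the lower bound holds for almost all tableaus, it also describes deep random Clifford circuits.

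The results have limits. The transport constants are large, and the $o(1)$ terms in Theorem 3 decay slowly, so we claim no advantage over [1] at present device sizes. We do not improve the constant $2$ on the line, and the exact constants for the two lattices remain open. The lower bounds assume Clifford gates without ancillas or measurements. Extending them to circuits with such resources is a natural next step.
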